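\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dual}{\textsc{DualMinHLT}\xspace}

\title{The Complexity of Finding Depth-first Search Trees\\ of Height at Most $n-k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Dual problem asks whether a connected $n$-vertex graph has a DFS tree of height at most $n-k$. On general graphs, a polynomial-time algorithm was known only for $k=1$, by a theorem of Chartrand and Kronk from 1968. Jaffke, de Lima, Nadara, and Sam [arXiv, 2025] conjectured that the case $k=2$ is polynomial and that the problem is $W[1]$-hard parameterized by $k$. We prove both conjectures, the first one for every fixed $k$: \Dual can be solved in $2^{k^{\Oh(1)}}\cdot n^{k+\Oh(1)}$ time, and it is $W[1]$-complete. We also extend the Chartrand--Kronk theorem to all $k$. A graph of order at least $(2k)^{\Oh(1)}$ that has no such tree is, in a precise sense, within $\Oh(k)$ of a complete graph, a balanced complete bipartite graph, or a cycle, and the converse holds up to a constant factor. Finally, we show that \Dual is FPT on graphs that exclude a fixed biclique as a subgraph and on graphs of bounded clique-width.
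\end{abstract}

\section{Introduction}
A depth-first search (DFS) of a connected graph can produce very different trees, depending on the order in which it explores the edges. Shallow ones are useful, since every DFS tree is a treedepth decomposition, but minimizing the height is NP-hard~\cite{FFL}. Sam, Fellows, Rosamond, and Golovach~\cite{SFRG} studied parameterized problems on DFS trees, which are also called \emph{lineal topologies}. Jaffke, de Lima, Nadara, and Sam~\cite{JLNS} then showed how to find a DFS tree of height at most $k$ in $2^{\Oh(k\log k)}\cdot n$ time. This paper is about the other end of the range.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Dual Minimum Height Lineal Topology} (\Dual)\\[3pt]
\begin{tabular}{@{}ll}
\emph{Input:} & A connected $n$-vertex graph $G$ and an integer $k\ge1$\\
\emph{Parameter:} & $k$\\
\emph{Question:} & Is there a DFS tree of $G$ whose height is at most $n-k$?
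\end{tabular}
\end{minipage}}
\end{center}

For $k=1$, the no-instances are the graphs in which every DFS traces a Hamiltonian path. Chartrand and Kronk~\cite{CK} proved that these are the complete graphs, the balanced complete bipartite graphs, and the cycles. No polynomial-time algorithm was known for any fixed $k\ge2$. Jaffke et al.~\cite{JLNS} single out the complexity of \Dual as a main open problem of the area. They conjecture that the case $k=2$ is polynomial, and that the problem is $W[1]$-hard. Our main result proves the first conjecture for every fixed $k$.

\begin{theorem}\label{thm:xp}
\Dual can be solved deterministically in $2^{k^{\Oh(1)}}\cdot n^{k+\Oh(1)}$ time. On a yes-instance, the algorithm outputs a DFS tree of height at most $n-k$.
\end{theorem}

The second conjecture has a short proof. The matching upper bound, membership in $W[1]$, rests on the methods behind Theorem~\ref{thm:xp}.

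\begin{theorem}\label{thm:w1}
\Dual is $W[1]$-complete.
\end{theorem}

These methods also describe the no-instances. We relax each of the three families of Chartrand and Kronk as follows, for an integer $t\ge1$.
\begin{itemize}
\item A graph is \emph{$t$-complete} if there is an edge between any two disjoint sets of $t$ vertices.
\item A graph is \emph{$t$-bicomplete} if deleting at most $t$ vertices leaves a bipartite graph with sides $X,Y$ of equal size, in which there is an edge between any $t$ vertices of $X$ and any $t$ vertices of $Y$.
\item A graph is a \emph{$t$-necklace} if its vertices can be partitioned into a cyclic sequence of at least three connected sets, called \emph{beads}, with the following properties. Consecutive beads are joined by exactly one edge, there are no other edges between beads, and the beads with more than one vertex contain at most $t$ vertices in total.
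\end{itemize}

\begin{theorem}\label{thm:structure}
There is a constant $c$ such that the following holds for every connected $n$-vertex graph $G$.
\begin{enumerate}
\item If $n\ge(2k)^c$ and every DFS tree of $G$ has height more than $n-k$, then $G$ is $t$-complete, $t$-bicomplete, or a $t$-necklace, for $t=305k$.
\item If $G$ is $t$-complete, $t$-bicomplete, or a $t$-necklace, then every DFS tree of $G$ has height more than $n-12t$.
\end{enumerate}
\end{theorem}

A graph with fewer than $2t$ vertices is trivially $t$-complete, so the first part holds for all $n$ if we allow $t$ to be polynomial in $k$.

Jaffke et al.~\cite{JLNS} proved that \Dual is FPT on chordal graphs, and FPT parameterized by $k$ plus treewidth. We generalize the latter result in two incomparable directions.

\begin{theorem}\label{thm:fpt}
\Dual is FPT parameterized by $k+t$ on graphs with no $K_{t,t}$ subgraph. It is also FPT parameterized by $k$ plus the clique-width of $G$.
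\end{theorem}

\subparagraph*{Related work.}
The closest earlier work is~\cite{JLNS}. Its algorithm for chordal graphs compresses a DFS tree to $\Oh(k)$ vertices and restores the others inside a nearly spanning clique. We compress in a similar way, but have no clique to rely on. Our hardness proof uses the connection between bicliques and the treedepth of cobipartite graphs, known from NP-hardness proofs~\cite{Rankings}, together with Lin's theorem on \textsc{Biclique}~\cite{Lin}.

Several tools come from extremal graph theory. Shifting a chord along a Hamiltonian cycle is a classical argument in the case $k=1$ (see~\cite{CK,DT}), and we use an approximate form of it. Lemma~\ref{lem:route} is in the spirit of the path argument of Gy\'arf\'as~\cite{Gyarfas}. Nearly spanning paths are obtained from a DFS, as in~\cite{BKS}, and completed by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Our absorber, a cycle with rungs, is a known gadget~\cite{KO,Montgomery}. It has also been used for pairs of vertices in bipartite graphs~\cite{MST,BJ}.

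\subparagraph*{Overview and methods.}
Section~\ref{sec:hard} contains the hardness proof. The difficulty in Theorem~\ref{thm:xp} is that the tree we seek may contain a path through all but $k$ vertices. Even after guessing these vertices, we are left with a Hamiltonian path problem. We show that we can either solve such problems or find a shallow DFS tree by other means.

In Section~\ref{sec:sparse} we prove that a graph with at most about $n^2/k^8$ edges is a yes-instance or a necklace. In Section~\ref{sec:xp} we treat denser graphs. Unless we find a solution on the way, deleting $\Oh(k)$ vertices leaves a highly connected core. There, the only obstacle to the paths we need is an imbalance between the sides of a bipartition. This reduces \Dual to finding a pattern on $\Oh(k)$ vertices, of which only $k+1$ have to be guessed. Section~\ref{sec:fo} expresses the pattern in first-order logic, and Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}.

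\section{Preliminaries}
Throughout, $G$ is a simple connected graph with $n\ge2$ vertices and $m$ edges. We often identify a path, cycle, or tree with its vertex set, and say that it \emph{misses} the other vertices. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. The \emph{volume} $\vol(X)$ is the sum of the degrees of the vertices of $X$. Note that $|N[X]|\le2\vol(X)$. Two disjoint sets are \emph{anticomplete} if no edge joins them.

\paragraph*{DFS trees.}
A \emph{root path} of a rooted tree is a path that starts at the root. The \emph{height} of the tree is the largest number of vertices on a root path. A rooted spanning tree of $G$ is a \emph{DFS tree} if any two adjacent vertices of $G$ lie on a common root path. Its \emph{deficiency} is $n$ minus its height, and $\df(G)$ is the largest deficiency of a DFS tree of $G$. A \emph{solution} is a DFS tree of deficiency at least $k$.

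\paragraph*{Plans.}
It is convenient to leave the lowest parts of a DFS tree unspecified.

\begin{definition}
A \emph{plan} on $X\subseteq V(G)$ consists of a rooted tree $T\subseteq G[X]$ and a partition of $X\setminus T$ into \emph{bags}, each attached to a vertex of $T$. A \emph{branch} is the vertex set of a root path of $T$, together with at most one bag attached to its last vertex. Two vertices are \emph{related} if some branch contains both. We require that adjacent vertices of $X$ are related. The \emph{deficiency} of the plan is the minimum of $|X\setminus\beta|$ over all branches $\beta$.
\end{definition}

A DFS tree is a plan on $V(G)$ without bags. Empty bags are always discarded.

\begin{lemma}\label{lem:plan}
From a plan on $V(G)$ of deficiency at least $k$, we can compute a solution in polynomial time.
\end{lemma}
\begin{proof}
Vertices in different bags are unrelated, so each component $K$ of $G-T$ lies in one bag. All of $N(K)$ lies on the root path to the vertex where this bag is attached. Let $v$ be the deepest vertex of $N(K)$, and hang from $v$ any DFS tree of $G[K]$ rooted at a neighbor of $v$. Doing so for all $K$ gives a DFS tree of $G$, each root path of which is contained in a branch of the plan.
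\end{proof}

\paragraph*{Splits.}
A \emph{$t$-split} is a partition $(P,A,B)$ of $V(G)$ in which $P$ is a path and $A,B$ are anticomplete sets of at least $t$ vertices each. A $k$-split yields a solution (cf.~\cite[Lemma 4.2]{JLNS}): attach the bags $A$ and $B$ to the end of $P$ and apply Lemma~\ref{lem:plan}. We say that an algorithm \emph{wins} when it finds a solution or a $k$-split. There is an approximate converse.

\begin{lemma}\label{lem:split}
If $\df(G)\ge3t$, then $G$ has a $t$-split.
\end{lemma}
\begin{proof}
In a DFS tree of deficiency at least $3t$, walk from the root to a leaf, always moving to a child with a largest subtree. The subtrees hanging off this path $M$ are pairwise anticomplete and have at least $3t$ vertices in total. If each has fewer than $t$ vertices, we can greedily group them into two sets of size at least $t$. Otherwise, let $A$ be one with at least $t$ vertices, hanging from $v\in M$. The root path to $v$ separates $A$ from the subtree of the next vertex of $M$, which is at least as large as $A$.
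\end{proof}

\section{\Dual is $W[1]$-hard on cobipartite graphs}\label{sec:hard}

In this section we prove the lower bound of Theorem~\ref{thm:w1}.

\begin{theorem}\label{thm:hard}
\Dual is $W[1]$-hard, even on graphs whose vertex set is the union of two cliques.
\end{theorem}

We reduce from \textsc{Biclique}.

\begin{theorem}[Lin~\cite{Lin}]
Deciding whether a bipartite graph contains $K_{k,k}$ is $W[1]$-hard parameterized by $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $J$ be a bipartite graph with sides $X,Y$. Let $G$ be the complement of $J$ with two new universal vertices $u,w$.

Suppose that $A\subseteq X$ and $B\subseteq Y$ form a $K_{k,k}$ in $J$. Let $P$ be a path of $G$ that visits $X\setminus A$, then $u$, then $Y\setminus B$, and then $w$. Then $(P,A,B)$ is a $k$-split, so $G$ has a solution.

Conversely, take a solution for $G$. The cliques $X\cup\{u,w\}$ and $Y\cup\{u,w\}$ lie on root paths $P_X$ and $P_Y$, respectively. The sets $A=V(G)\setminus P_Y\subseteq X$ and $B=V(G)\setminus P_X\subseteq Y$ have at least $k$ vertices each. Since $A\subseteq P_X\setminus P_Y$ and $B\subseteq P_Y\setminus P_X$, no root path meets both. Hence $A$ and $B$ are anticomplete in $G$ and completely joined in $J$.
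\end{proof}

\section{\Dual is FPT on sparse graphs}\label{sec:sparse}

Let $\theta=\lfloor n/(2000k^4)\rfloor$. This section proves the following theorem.

\begin{theorem}\label{thm:sparse}
If $m\le\theta^2$, then in polynomial time we either win or find beads showing that $G$ is a $6k$-necklace. Moreover, such instances can be solved in $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$ time.
\end{theorem}

We assume $m\le\theta^2$ in the next four lemmas, whose proofs are polynomial-time algorithms. Since $m\ge n/2$, we have $\theta\ge1000k^4$. We also have $n/(4k)\ge500k^3\theta$.

\begin{lemma}\label{lem:gap}
Let $C$ be a cycle and $R=V(G)\setminus C$. If $Y\supseteq R$ and $|Y|\le n/(4k)$, then $C$ has $k$ consecutive vertices outside $Y$. In particular, if $|R|\ge k$ and $|N[R]|\le n/(4k)$, then we win.
\end{lemma}
\begin{proof}
The graph $C-Y$ has at least $3n/4$ vertices and at most $n/(4k)$ components, which proves the first claim. For the second, let $A$ consist of $k$ consecutive vertices of $C$ outside $N[R]$. Then $(C-A,A,R)$ is a $k$-split.
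\end{proof}

\begin{lemma}\label{lem:cycle}
We either win or find a cycle $C$ such that $R=V(G)\setminus C$ satisfies $|N[R]|\le12k\theta$.
\end{lemma}
\begin{proof}
Run any DFS. Unless we win, it gives a path $M$ that misses fewer than $k$ vertices. Let $I$ and $J$ consist of the first and the last $k$ vertices of $M$, and let $P=M-I-J$. If $I$ and $J$ lie in different components of $G-P$, we win. Otherwise, a shortest $I$--$J$ path in $G-P$ closes a cycle containing $P$. This cycle misses a set $R_0$ of fewer than $3k$ vertices.

Consider each $x\in R_0$ once. If $x$ has at least $\theta$ neighbors on the current cycle, they cut it into at least $\theta$ arcs. The interior $D_x$ of one of these arcs has volume at most $2m/\theta\le2\theta$, and we replace $D_x$ by $x$. Otherwise, we skip $x$.

Let $C$ be the final cycle. Every vertex of $R$ was skipped or lies in some $D_x$. We have $|N[D_x]|\le4\theta$, and a skipped vertex has fewer than $\theta+3k<4\theta$ neighbors on $C$. So each $x\in R_0$ accounts for at most $4\theta$ vertices of $N[R]$.
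\end{proof}

Fix such $C$ and $R$. The \emph{span} of a chord of $C$ is the distance between its ends along $C$. Let $\sigma=100k^2\theta$.

\begin{lemma}\label{lem:chord}
If $C$ has a chord of span at least $\sigma$, then we win.
\end{lemma}
\begin{proof}
Write $C=v_0v_1\dots v_{h-1}$, with indices modulo $h$, so that the chord is $v_0v_j$ with $\sigma\le j\le h-\sigma$. Call $(a,b)$ a \emph{link} if some $v_a$--$v_b$ path has all its inner vertices in $R$. Starting with $(a_0,b_0)=(0,j)$, we construct links $(a_i,b_i)$ for $0\le i<100k\theta$ such that
\[
a_i<a_{i+1}\le a_i+k\qquad\text{and}\qquad b_i<b_{i+1}\le b_i+k.
\]
Let $(a,b)=(a_i,b_i)$, where $i+1<100k\theta$. Then $a+k<\sigma\le b$ and $b+k<h$. Put $I=\{v_{a+1},\dots,v_{a+k}\}$ and $J=\{v_{b+1},\dots,v_{b+k}\}$. Let $P$ go forward along $C$ from $v_{a+k+1}$ to $v_b$, through the link to $v_a$, and backward along $C$ to $v_{b+k+1}$. The only vertices of $C$ that $P$ misses are those of $I\cup J$. If $I$ and $J$ lie in different components of $G-P$, we win. Otherwise, a shortest $I$--$J$ path in $G-P$ gives the next link.

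At most $12k\theta$ of the links have $v_{a_i}\in N(R)$, so at least $88k\theta$ of them are edges. Select every $(k+1)$-th of these edges, which gives at least $44\theta$ edges. Two consecutive selected edges $v_av_b$ and $v_{a'}v_{b'}$ satisfy $a<a'<b<b'$. Together with two arcs of $C$, they form a cycle that misses exactly $R\cup L$, where
\[
L=\{v_i \mid a<i<a'\text{ or }b<i<b'\}.
\]
These sets $L$ are pairwise disjoint, each has at least $k$ vertices, and there are at least $2\theta$ of them. One of them has volume at most $2m/(2\theta)\le\theta$. For this one, $|N[R\cup L]|\le12k\theta+2\theta\le n/(4k)$, and we win by Lemma~\ref{lem:gap}.
\end{proof}

\begin{lemma}\label{lem:bare}
If $k$ consecutive vertices of $C$ have degree two in $G$, then we either win or find beads showing that $G$ is a $6k$-necklace.
\end{lemma}
\begin{proof}
Let $A$ be the set of these vertices and let $N(A)=\{x,y\}$. The graph $G'=G-A$ is connected. Let $x=u_1,\dots,u_r=y$ be the vertices that lie on every $x$--$y$ path of $G'$, in their order along such a path. Each pair $u_i,u_{i+1}$ lies in its own block of $G'$, which is a bridge or is $2$-connected. In each $2$-connected one, choose two internally disjoint $u_i$--$u_{i+1}$ paths. This gives two $x$--$y$ paths of $G'$ that share only the vertices $u_1,\dots,u_r$.

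Both paths contain $N(A)$, so we win if either misses $k$ vertices of $G'$. Otherwise, the set $O=V(G')\setminus\{u_1,\dots,u_r\}$ has fewer than $2k$ vertices. As beads, take the single vertices of $A$ and the components that remain of $G'$ after deleting all bridges of the form $u_iu_{i+1}$. These are arranged cyclically, as required. If $u_i$ lies in a bead with more than one vertex, then it has a neighbor in $O$. A vertex of $O$ has at most two neighbors among the $u_i$, since otherwise some $u_i$ could be bypassed. Hence such beads contain at most $3|O|<6k$ vertices in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:chord}, we may assume that all chords of $C$ have span less than $\sigma$. Greedily choose chords whose shorter arcs are pairwise vertex-disjoint, until we have $k$ of them or cannot continue. Let $Y$ consist of $N[R]$ and of the vertices of $C$ at distance less than $\sigma$ along $C$ from a chosen arc. Then
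\[
|Y|\le12k\theta+3k\sigma\le312k^3\theta\le n/(4k).
\]
If we chose $k$ chords, replace each chosen arc by its chord. The new cycle misses a set $R'$ with $|R'|\ge k$ and $N[R']\subseteq Y$, so we win by Lemma~\ref{lem:gap}. Otherwise, the shorter arc of every chord meets a chosen arc, so all ends of chords lie in $Y$. Thus all vertices outside $Y$ have degree two, and Lemmas~\ref{lem:gap} and~\ref{lem:bare} prove the first claim.

A $6k$-necklace has $\Oh(k^2)$ edges inside beads, and a spanning tree omits at most one edge between beads. So we can test all rooted spanning trees in $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$ time.
\end{proof}

\begin{corollary}\label{cor:kst}
\Dual is FPT parameterized by $k+t$ on graphs with no $K_{t,t}$ subgraph.
\end{corollary}
\begin{proof}
Such graphs have $m\le n^{2-1/t}+tn$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. So either Theorem~\ref{thm:sparse} applies, or $n\le(2k)^{\Oh(t)}$ and we use brute force.
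\end{proof}

\section{An XP-algorithm for \Dual on general graphs}\label{sec:xp}

We now prove Theorem~\ref{thm:xp}. In the definitions and lemmas below we assume that $n\ge(2k)^c$, for a constant $c$ chosen as follows. Call a quantity \emph{small} if it is at most $q(k,\log n)$, and \emph{large} if it is at least $n/q(k,\log n)$. Here $q$ is a polynomial that depends on the place in the proof, but not on $c$ or on the input. A set or graph is small if its number of vertices is. Only finitely many polynomials occur. We can therefore fix $c$ so that each large quantity below exceeds each small one.

A \emph{signing} is a map $\chi\colon V(G)\to\{-1,0,+1\}$, and we write $\chi(X)=\sum_{v\in X}\chi(v)$. Given a signing, let $Z=\chi^{-1}(0)$, and call $H=G-Z$ the \emph{core}. Let $\Gamma$ be the spanning bipartite subgraph of $H$ formed by the edges whose ends have opposite signs. If $P$ is a path of $G$ whose edges inside $H$ all belong to $\Gamma$, then $P-Z$ consists of at most $|Z|+1$ paths of $\Gamma$. Hence
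\begin{equation}\label{eq:path}
|\chi(P)|\le|Z|+1.
\end{equation}

\begin{lemma}\label{lem:core}
If $m>\theta^2$, then in polynomial time we either win or find a signing for which $\Gamma$ has large vertex connectivity and one of the following holds.
\begin{description}
\item[The odd case:] $|Z|<k$, and $H$ has a matching of $75k$ edges outside $\Gamma$.
\item[The bipartite case:] $|Z|\le151k$, $H=\Gamma$, and $|\chi(V(G))|\le|Z|+k$.
\end{description}
\end{lemma}

Fix such a signing. We describe a nearly spanning path by the vertices it misses and a few of its subpaths.

\begin{definition}\label{def:frame}
A \emph{frame} consists of a set $L\subseteq V(G)$ and $p\ge2$ disjoint paths $R_1,\dots,R_p$ of $G-L$, where $R_i$ runs from $a_i$ to $b_i$ (possibly $a_i=b_i$). With $F=L\cup R_1\cup\dots\cup R_p$, we require that:
\begin{enumerate}
\item $Z\subseteq F$ and $|F|\le5|Z|+9k$;
\item $b_i$ and $a_{i+1}$ are core vertices for all $i<p$;
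\item in the bipartite case,
\begin{equation}\label{eq:balance}
\chi(V(G)\setminus F)=-\frac12\sum_{i=1}^{p-1}\bigl(\chi(b_i)+\chi(a_{i+1})\bigr).
\end{equation}
\end{enumerate}
A \emph{completion} of the frame is a path with vertex set $V(G)\setminus L$ that ends at $b_p$.
\end{definition}

The signs of the inner vertices of a $b$--$a$ path in $\Gamma$ sum to $-(\chi(b)+\chi(a))/2$. So in the bipartite case, \eqref{eq:balance} is necessary for filling the gaps between the paths $R_i$ with exactly the vertices outside $F$. The next lemma shows that no further condition matters to us.

\begin{lemma}\label{lem:complete}
Given a frame, in polynomial time we either win or find a completion.
\end{lemma}

A \emph{certificate} is a frame together with a plan on $L\cup\{b_p\}$ that is rooted at $b_p$ and has deficiency at least $k$. In the odd case, call a set \emph{thin} if it has no core vertex. In the bipartite case, call it thin if all its core vertices have the same sign. In both cases, the core vertices of a thin set are pairwise nonadjacent. A certificate is \emph{lean} if there is a set $U$ of at most $k+1$ vertices such that, in its plan, every unrelated pair of core vertices outside $U$ is thin.

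\begin{lemma}\label{lem:lean}
If $G$ has a solution, then it has a lean certificate.
\end{lemma}

We first derive the theorem from these three lemmas, and prove them afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
If $n<(2k)^c$, try all $n!$ orders in which a DFS could discover the vertices. If $m\le\theta^2$, use Theorem~\ref{thm:sparse}. Otherwise, apply Lemma~\ref{lem:core}, and suppose that it returns a signing.

Any certificate yields a solution in polynomial time. Indeed, by Lemma~\ref{lem:complete} we either win or obtain a completion. Placing the completion above the root $b_p$ turns the plan of the certificate into a plan on $V(G)$ of the same deficiency, and Lemma~\ref{lem:plan} applies. By Lemma~\ref{lem:lean}, it now suffices to search for a lean certificate.

A \emph{template} describes a lean certificate on abstract positions $1,\dots,f$, where $f=|F|=\Oh(k)$. It specifies the signs of the positions, the set $L$, the paths $R_i$, the tree and bags of the plan, and the set $U$. Exactly $|Z|$ positions have sign $0$. There are $(2k)^{\Oh(k)}$ templates. Given $\chi(V(G))$, all conditions other than adjacency and nonadjacency can be checked on the template itself, and we keep the templates that pass. It remains to map the positions injectively to vertices of the right signs, so that
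\begin{enumerate}
\item[(a)] the edges of the paths $R_i$ and of the tree, which together form a forest, are mapped to edges, and
\item[(b)] unrelated pairs of the plan are mapped to nonadjacent pairs.
\end{enumerate}
Try all images for the positions in $U$ and for those of sign $0$. There are at most $|Z|!\cdot n^{k+1}$ choices. Condition (b) is automatic for thin pairs, so it now only restricts each remaining position to a list of allowed vertices.

We handle injectivity by color-coding~\cite{AYZ}. In $2^{\Oh(f)}n^{\Oh(1)}$ time, one can construct a family of maps $V(G)\to\{1,\dots,f\}$ such that every set of $f$ vertices receives distinct colors under one of them. For each map and each bijection between positions and colors, we restrict the lists accordingly and solve (a) by dynamic programming on the forest. The whole search takes $(2k)^{\Oh(k)}\cdot n^{k+\Oh(1)}$ time.
\end{proof}

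\paragraph*{Finding the core.}
We first show that a dense subgraph allows a path to cut off any set with few neighbors.

\begin{lemma}\label{lem:route}
Given a set $A$ with $|A|\ge k$ and a nonempty subgraph $D$ of $G-A$ of minimum degree more than $3|N(A)|+k$, we win in polynomial time.
\end{lemma}
\begin{proof}
Let $s=|N(A)|$. We maintain a path $P$ in $G-A$ and a component $W$ of $G-A-P$. After $i$ rounds:
\begin{itemize}
\item $W$ meets $D$ and contains a neighbor of the last vertex of $P$;
\item every vertex of $W$ has at most $3i+1$ neighbors on $P$;
\item $|W\cap N(A)|\le s-i$.
\end{itemize}
Initially, $P$ is one vertex of $D$, and $W$ contains one of its neighbors in $D$. The invariants imply that each vertex of $W\cap D$ has at least $3(s-i)+k$ neighbors in $W\cap D$.

If $W\cap N(A)=\emptyset$, then $W$ is a component of $G-P$ that avoids $A$ and has at least $k$ vertices, so we win. Otherwise $i<s$. Choose a neighbor $w\in W$ of the last vertex of $P$, and let $Q$ be a shortest path in $G[W]$ from $w$ to $N(A)$. Every vertex of $W$ has at most three neighbors on $Q$. Each vertex of $W\cap D$ has at least four neighbors in $W\cap D$, so some component $W'$ of $G[W]-Q$ meets $D$. Extend $P$ along $Q$ up to the last vertex of $Q$ with a neighbor in $W'$, and replace $W$ by $W'$. Since $W'$ avoids the end of $Q$ in $N(A)$, all invariants hold for $i+1$.
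\end{proof}

\begin{observation}\label{obs:conn}
Let $J$ be a $\kappa$-connected graph on at most $n$ vertices, where $\kappa$ is large, and let $|S|\le\kappa/2$. In polynomial time we can find
\begin{enumerate}
\item a small path between any two given vertices, with no inner vertex in $S$;
\item a small set that avoids $S$ and contains a neighbor of every vertex of $J$.
\end{enumerate}
\end{observation}
\begin{proof}
By Menger's theorem, at least $\kappa/2$ internally disjoint paths between the two vertices have no inner vertex in $S$. One of them has at most $2n/\kappa$ inner vertices. Next, every vertex has at least $\kappa/2$ neighbors outside $S$. Hence, for any set of vertices, some vertex outside $S$ is adjacent to at least a $\kappa/(2n)$ fraction of it. A greedy choice therefore ends after at most $(2n/\kappa)\ln n+1$ steps.
\end{proof}

The existence part of the next lemma is known with better bounds~\cite{GHZ,CHS}. We include a short deterministic construction.

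\begin{lemma}\label{lem:bip}
Given $J$ as in Observation~\ref{obs:conn}, we can find in polynomial time a spanning bipartite subgraph of $J$ of large connectivity.
\end{lemma}
\begin{proof}
We try to build many disjoint trees, each properly signed with $\pm1$, such that every vertex of $J$ has neighbors of both signs in every tree. Let $S$ always denote the set of vertices used so far.

To build one tree, choose disjoint unused small sets $D^+$ and $D^-$, each containing a neighbor of every vertex. Fix $r\in D^+$. We join each other vertex $u\in D^+\cup D^-$ to $r$ by a path with unused inner vertices, of even length if $u\in D^+$ and of odd length otherwise. This is possible whenever $J-S$ is not bipartite. In that case $J-S$ has a small odd cycle, found by breadth-first search, because its diameter is small. Join $u$ and $r$ to two different vertices of this cycle by disjoint small paths that otherwise avoid it, and use the arc of the right parity. The resulting tree has a proper signing with $D^+$ positive and $D^-$ negative.

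Building one tree uses at most $\tau$ vertices, for a small $\tau$ that depends only on $n/\kappa$ and $\log n$. We attempt $g=\lfloor\kappa/(2\tau)\rfloor$ trees, so $|S|\le\kappa/2$ throughout. If all attempts succeed, sign the other vertices arbitrarily and keep the edges between opposite signs. This subgraph is $g$-connected: deleting fewer than $g$ vertices leaves some tree intact, and every vertex has a neighbor of the opposite sign in it.

Otherwise, $J-S$ is bipartite at some moment, and its connectivity is at least $\kappa/2$. Each vertex of $S$ has at least $\kappa/4$ neighbors on one of its sides, and we put that vertex on the other side. This gives connectivity at least $\kappa/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
The number $d=m/n>\theta^2/n$ is large. Repeatedly deleting vertices of degree less than $d$ leaves a nonempty subgraph $D$ of minimum degree at least $d$. We use the following rule.
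\begin{quote}
$(*)$ If $|S|\le d/5$ and $V(G)\setminus S$ is partitioned into anticomplete sets $A,B$ of size at least $k$, then we win.
\end{quote}
Indeed, $D-S$ has minimum degree at least $4d/5>3|S|+k$. By symmetry, one of its components lies in $B$. As $N(A)\subseteq S$, Lemma~\ref{lem:route} applies.

Let $\kappa=\lfloor d/(10k)\rfloor$, which is large, and let $Z_0$ be the set of vertices of degree less than $2\kappa$. Any $k$ vertices of $Z_0$ have at most $d/5$ neighbors in total, so by $(*)$ we may assume $|Z_0|<k$. Suppose that deleting a set $S'$ of fewer than $\kappa$ vertices disconnects $G-Z_0$. By the degree bound, each resulting component has at least $\kappa-k\ge k$ vertices. Since $|S'\cup Z_0|\le2\kappa\le d/5$, we win by $(*)$. So we may assume that $G-Z_0$ is $\kappa$-connected.

Sign $G-Z_0$ according to the bipartition from Lemma~\ref{lem:bip}. Take a maximal matching among the edges of $G-Z_0$ whose ends have equal signs. If it has at least $75k$ edges, we are in the odd case with $Z=Z_0$. Otherwise, let $Z$ consist of $Z_0$ and the vertices of the matching. Then $|Z|\le151k$ and $H=\Gamma$, and the connectivity is still large. Finally, any DFS either wins or gives a path that misses at most $k-1$ vertices. By~\eqref{eq:path}, the latter implies $|\chi(V(G))|\le|Z|+k$.
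\end{proof}

\paragraph*{Completing a frame.}
We put all the vertices we want to control on one small path, and start a DFS along it. Unless the DFS wins, it covers almost all other core vertices with a single path. We then take the small path apart and use its vertices to assemble the completion.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $r=p+k$ and $e=|F|+r+1$. Initially the vertices of $F$ are \emph{used}. All new vertices are chosen among the unused ones, and then become used. To \emph{join} two core vertices is to connect them by a small path of $\Gamma$ with new inner vertices. The used set stays small in Steps 1--3, so Observation~\ref{obs:conn} always applies to $\Gamma$.

\medskip\noindent\textbf{Step 1: reserving vertices.}
In the odd case, $|F|\le14k$ and $e\le2|F|+k+1\le29k$, using $|Z|\le k-1$. At least $61k\ge2e$ edges of the matching avoid $F$. In this case we reserve $2e$ of them and mark their ends as used.

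In both cases, choose $e$ \emph{spare} core vertices of each sign. Then choose disjoint small trees $T_1,\dots,T_r$ in $\Gamma$, such that every core vertex has a $\Gamma$-neighbor in each of them. Each tree is obtained by taking a set from Observation~\ref{obs:conn}(2) and joining one of its vertices to all the others.

\medskip\noindent\textbf{Step 2: the path $P$.}
We make a list of disjoint paths. It starts with the vertices of $F\setminus Z$, the spare vertices, and the vertices of the trees $T_i$, each as a one-vertex path. Now consider each $z\in Z$ in turn. If $z$ has two unused neighbors $x,y$, add the path $xzy$ to the list. Otherwise, add its only unused neighbor, if it has one. All listed paths have their ends in the core, so we can join them into a single path $P$. Note that
\begin{equation}\label{eq:shield}
\text{no vertex of $Z\setminus P$ has an unused neighbor.}
\end{equation}
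Let $S=P\setminus F$. Since $F\setminus Z\subseteq P$, inequality~\eqref{eq:path} gives
\begin{equation}\label{eq:S}
|\chi(S)|\le|Z|+1+|F\setminus Z|=|F|+1.
\end{equation}

\medskip\noindent\textbf{Step 3: the absorbing path $Q$.}
A \emph{unit} is a pair of vertices of $S$ with opposite signs or, in the odd case only, a single spare vertex. For each unit $X$ we build a small path $Q_X$ in $H-P$, such that $H[Q_X\cup X]$ has a Hamiltonian path with the same ends as $Q_X$. The paths $Q_X$ will be pairwise disjoint.

First we find a small cycle $C\supseteq X$ such that the components of $C-X$ are paths of even order. If $X=\{x,y\}$, choose new $\Gamma$-neighbors $x_1,x_2$ of $x$ and $y_1,y_2$ of $y$, and join $x_i$ to $y_i$ for $i=1,2$. If $X=\{x\}$, take a reserved edge $yy'$, a different one for each spare vertex, and join $x$ to both $y$ and $y'$. This cycle has exactly one edge outside $\Gamma$, so it is odd.

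List the vertices of $C-X$ in cyclic order as $c_1,\dots,c_{2\ell}$, starting right after a vertex of $X$. They cut $C$ into $2\ell$ arcs. Call the arc from $c_i$ to the next listed vertex odd or even according to the parity of $i$. The odd arcs are single edges, and the even arcs cover $X$. For $2\le i\le\ell$, join $c_i$ to $c_{2\ell+2-i}$, and call this path a \emph{rung}.

Regard $c_1$, the rungs in order, and $c_{\ell+1}$ as successive levels. Consecutive levels are connected by one odd and one even arc, and each end of a rung meets one arc of each parity. Hence the rungs and the odd arcs form a $c_1$--$c_{\ell+1}$ path, which we take as $Q_X$. The rungs and the even arcs form a $c_1$--$c_{\ell+1}$ path with vertex set $Q_X\cup X$.

Join $P$ and all the paths $Q_X$ into one path $PQ$, where $Q$ denotes the part after $P$. Then $Q$ lies in $H$, and every used core vertex lies on $PQ$. If $S'\subseteq S$ is a disjoint union of units, then $Q$ can \emph{absorb} $S'$: there is a path with vertex set $Q\cup S'$ and the same ends as $Q$.

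\medskip\noindent\textbf{Step 4: the search.}
Let $W$ be the set of unused vertices, so that $F,S,Q,W$ partition $V(G)$. Since $\Gamma$ has large connectivity, $G[W]$ is connected and contains a neighbor of the last vertex of $Q$. By~\eqref{eq:shield}, $W$ is a component of $G-PQ$.

Run a DFS of $G$ that starts along $PQ$. In its tree, $W$ is the subtree of a child of the last vertex of $Q$. Unless we win, some root path misses fewer than $k$ vertices. As $|W|\ge k$, this path has the form $PQM$ with $M\subseteq W$. Write $W\setminus M=\{w_1,\dots,w_j\}$, where $j<k$.

\medskip\noindent\textbf{Step 5: assembly.}
We now forget the edges of $P$. Consider the sequence of disjoint paths
\[
R_1,\ QM,\ w_1,\ \dots,\ w_j,\ R_2,\ \dots,\ R_p.
\]
It has $p+j\le r$ gaps, each between two core vertices. Close the $i$-th gap by a subpath of $T_i$ between $\Gamma$-neighbors of these two vertices. We obtain a path that ends at $b_p$ and misses exactly $L\cup S'$, where $S'\subseteq S$ contains all spare vertices.

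In the bipartite case, the vertices of this path outside $F$ are the inner vertices of $b_i$--$a_{i+1}$ paths of $\Gamma$, for $i<p$. So~\eqref{eq:balance} gives $\chi(S')=0$, and $S'$ can be partitioned into pairs of opposite signs.

In the odd case, $S'$ arises from $S$ by removing at most $r$ paths of $\Gamma$. So $|\chi(S')|\le e$ by~\eqref{eq:S}. Take $|\chi(S')|$ spare vertices of the majority sign as single units, and pair up the rest.

In both cases $Q$ absorbs $S'$, which gives a completion.
\end{proof}

\paragraph*{Shrinking a solution.}
It remains to turn an arbitrary solution into a lean certificate. We remove core vertices from the bottom of the tree for as long as we can. The removed vertices will end up in the gaps of the frame.

\begin{proof}[Proof of Lemma~\ref{lem:lean}]
Fix a solution. It has a root path $\Sigma$ on $3|Z|+k+3$ vertices such that all core vertices outside $\Sigma$ are descendants of its last vertex $s$. To see this, start with the root alone. As long as $\Sigma$ is small, $H-\Sigma$ is connected. It therefore lies in the subtree of one child of the last vertex, and we extend $\Sigma$ to that child.

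For a vertex $v$ of the tree of a plan, let $D(v)$ consist of $v$, its descendants, and the vertices in all bags attached to these. Consider pairs $(W,\Pi)$, where $W$ is a set of core vertices and $\Pi$ is a plan on $V(G)\setminus W$, such that:
\begin{enumerate}
\item[(i)] $\chi(W)=0$ in the bipartite case;
\item[(ii)] $\Pi$ has deficiency at least $k$, and all its bags are thin;
\item[(iii)] $\Sigma$ is a root path of $\Pi$, and all core vertices outside $W\cup\Sigma$ lie in $D(s)$.
\end{enumerate}
The solution gives such a pair with $W=\emptyset$. Choose a pair with $|W|$ maximum.

\medskip\noindent\emph{Claim.} There are a root path $M\supseteq\Sigma$ of $\Pi$, with last vertex $v$, and a partition of the core vertices outside $W\cup M$ into sets $U$ and $K$, such that $|U|\le k+1$, the set $K$ is thin, and $K\subseteq D(v)$.

\medskip
If the core vertices outside $W\cup\Sigma$ form a thin set, take $M=\Sigma$ and $U=\emptyset$. Assume that they do not. For every topmost tree vertex $u\notin\Sigma$ for which $D(u)$ is thin, turn $D(u)$ into a single bag attached to the parent of $u$. Related pairs stay related, so the result is a plan $\Pi'$. Its bags are thin and it satisfies (iii), though its deficiency may be smaller. In $\Pi'$, no tree vertex $u\notin\Sigma$ has a thin $D(u)$.

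Among the branches of $\Pi'$ that contain $s$, choose $\beta$ with the most core vertices. Let $U$ be the set of core vertices outside $W\cup\beta$. If $|U|\le k+1$, the claim holds with $M$ the root path of $\beta$ and $K$ the set of core vertices in its bag, if any.

Suppose that $|U|\ge k+2$. Then every branch of $\Pi'$ misses at least $k+2$ core vertices outside $W$. For branches containing $s$, this follows from the choice of $\beta$. The other branches miss all of $D(s)\supseteq U$.

In the bipartite case, both signs occur outside $W\cup\Sigma$. For each sign, some such vertex lies in a bag or is a leaf of the tree of $\Pi'$. Indeed, if no bag contains that sign, take a deepest tree vertex outside $\Sigma$ with that sign. It has no child $u$, since $D(u)$ would be thin. Let $X$ consist of one such vertex of each sign. In the odd case, the same argument gives a core vertex outside $\Sigma$ that lies in a bag or is a leaf, and we let $X$ consist of this vertex.

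Delete $X$ from $\Pi'$, and move the bags attached to a deleted leaf to its parent. The branches of the result are the sets $\beta'\setminus X$, for branches $\beta'$ of $\Pi'$. So the result is a plan on $V(G)\setminus(W\cup X)$ of deficiency at least $k+2-|X|\ge k$. Together with $W\cup X$ it satisfies (i)--(iii), contrary to the choice of $W$. This proves the claim.

\medskip
In $\Pi$, every vertex of $M$ is related to every vertex of $M\cup K$. Hence an unrelated pair of core vertices outside $U$ lies in $K$, and is thin. In the odd case $K$ is empty. In the bipartite case, (i) and~\eqref{eq:path} give
\[
|K|=|\chi(K)|\le|\chi(V(G))|+|\chi(M)|+|U|\le2|Z|+2k+2.
\]

We now define the frame. Let $P$ be $M$ without its last $k$ vertices, let $\rho$ be the last vertex of $P$, and let $L=V(G)\setminus(W\cup P)$. Mark the ends of $P$, the vertices of $Z\cap P$, and the neighbors along $P$ of the vertices of $Z\cap P$. Let $R_1,\dots,R_p$ be the maximal marked subpaths in order, so that $b_p=\rho$. Since $|P|\ge3|Z|+3$, some vertex is unmarked, and $p\ge2$. For $i<p$, the vertices $b_i$ and $a_{i+1}$ have an unmarked neighbor along $P$, so they lie in the core. We have $Z\subseteq F$ and
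\[
|F|\le(3|Z|+2)+k+|U|+|K|\le5|Z|+4k+5\le5|Z|+9k.
\]
The set $V(G)\setminus F$ consists of $W$ and the unmarked vertices of $P$. So in the bipartite case, (i) implies~\eqref{eq:balance}. Thus we have a frame.

For the plan on $L\cup\{\rho\}$, restrict $\Pi$ to $D(\rho)$ and attach $L\setminus D(\rho)$ to $\rho$ as one new bag. Two of its vertices that are related in $\Pi$ stay related, because a branch of $\Pi$ either passes through $\rho$ or avoids $D(\rho)$. The branch with the new bag misses the last $k$ vertices of $M$. Any other branch, extended by $P$, is a branch of $\Pi$ that misses the same vertices. So this plan has deficiency at least $k$, and the set $U$ shows that the certificate is lean.
\end{proof}

\section{First-order formulation for \Dual}\label{sec:fo}

We view a signed graph $(G,\chi)$ as a graph with three unary predicates.

\begin{lemma}\label{lem:fo}
In FPT time we can either solve $(G,k)$, or compute a signing $\chi$ and an existential first-order sentence $\phi$ of length $(2k)^{\Oh(k)}$, such that $G$ has a solution if and only if $(G,\chi)\models\phi$.
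\end{lemma}
\begin{proof}
Follow the proof of Theorem~\ref{thm:xp} until the templates have been listed. For each template that we keep, write a sentence with one existentially quantified variable per position. It states that the variables are distinct, have the prescribed signs, and satisfy conditions (a) and (b). Let $\phi$ be the disjunction of these sentences.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:w1} and~\ref{thm:fpt}]
Model checking for existential first-order sentences, parameterized by the length of the sentence, is in $W[1]$~\cite{FG}. Together with Lemma~\ref{lem:fo} and Theorem~\ref{thm:hard}, this proves Theorem~\ref{thm:w1}. First-order model checking on vertex-colored graphs is FPT parameterized by the length of the sentence plus the clique-width~\cite{CMR,OS}. Together with Lemma~\ref{lem:fo} and Corollary~\ref{cor:kst}, this proves Theorem~\ref{thm:fpt}.
\end{proof}

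\section{The structure of no-instances}\label{sec:structure}

In a no-instance we never win, so by Lemma~\ref{lem:complete} every frame has a completion. This leads to Theorem~\ref{thm:structure}, with the constant $c$ from Section~\ref{sec:xp}.

\begin{lemma}\label{lem:hole}
Suppose that $n\ge(2k)^c$, $m>\theta^2$, and $\df(G)<k$. Let $\chi$ be given by Lemma~\ref{lem:core}, and let $t_0=2|Z|+2k+1$. Let $A$ and $B$ be disjoint sets of $t_0$ core vertices each. In the bipartite case, assume also that $A$ is positive and $B$ is negative. Then there is an edge between $A$ and $B$.
\end{lemma}
\begin{proof}
Suppose not. Let $R_2,\dots,R_{p-1}$ be a maximal, possibly empty, family of disjoint paths from $A$ to $B$ with all inner vertices in $Z$. Each contains a vertex of $Z$, so there are at most $|Z|$ of them. Let $Z'$ be the set of vertices of $Z$ on none of these paths. Let $R_1$ be one further vertex of $A$, and $R_p$ one further vertex of $B$.

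At least $|Z|+2k$ vertices remain in each of $A$ and $B$. Among them, choose $A'\subseteq A$ and $B'\subseteq B$ with $\min(|A'|,|B'|)=k$, such that $|A'|-|B'|$ equals $0$ in the odd case and $\chi(V(G))$ in the bipartite case. Let $L=A'\cup B'\cup Z'$. Then $|F|\le4|Z|+3k+2$, and in the bipartite case both sides of~\eqref{eq:balance} are zero. So $L$ and $R_1,\dots,R_p$ form a frame, which has a completion $P$.

By the maximality of the family, $G-P=G[L]$ contains no path from $A'$ to $B'$. Hence $G$ has a $k$-split, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Each of the three properties is preserved when $t$ increases. For the first part, if $m\le\theta^2$, then $G$ is a $6k$-necklace by Theorem~\ref{thm:sparse}. Otherwise, apply Lemma~\ref{lem:hole}. In the odd case, $G$ is $(t_0+|Z|)$-complete, and $t_0+|Z|\le5k$. In the bipartite case, delete $Z$ and $|\chi(V(G))|$ vertices of the majority sign. These are at most $2|Z|+k\le t_0$ vertices, so $G$ is $t_0$-bicomplete, and $t_0\le305k$.

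For the second part, by Lemma~\ref{lem:split} it suffices to rule out a $4t$-split $(P,A,B)$. A $t$-complete graph has none by definition.

In a $t$-necklace, the beads that meet $P$ are cyclically consecutive. The union of the other beads is empty or connected, so it lies in one of the two sets, say in $B$. Every vertex of $A$ then shares its bead with a vertex of $P$, and so $|A|\le t$.

In a $t$-bicomplete graph, let $\chi$ be $+1$ on $X$, $-1$ on $Y$, and $0$ on the deleted vertices. By~\eqref{eq:path}, $|\chi(A\cup B)|=|\chi(P)|\le t+1$. Both $A$ and $B$ have at least $3t$ vertices in $X\cup Y$, and by symmetry we may assume $|A\cap X|\ge t$. Then $|B\cap Y|<t$, so $|B\cap X|>2t$. This in turn gives $|A\cap Y|<t$ and $|A\cap X|>2t$. Hence $\chi(A\cup B)>2t\ge t+1$, a contradiction.
\end{proof}

\section{Conclusion}
We showed that \Dual is polynomial for every fixed $k$ and $W[1]$-complete, which proves both conjectures of~\cite{JLNS}. We also showed that the three families of Chartrand and Kronk, suitably relaxed, account for all no-instances.

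The reduction in Section~\ref{sec:hard} preserves $k$ and adds only two vertices. So any improvement of the exponent $k+\Oh(1)$ in Theorem~\ref{thm:xp} would carry over to \textsc{Biclique}. The factor $2^{k^{\Oh(1)}}$ comes mainly from instances with $n<(2k)^c$, and we did not try to optimize $c$. We expect that the structure theorem needs no such threshold, although a proof would have to handle sparse expanders in place of our dense core.

\begin{conjecture}
There is a constant $c'$ such that every connected graph $G$ with $\df(G)<k$ is $c'k$-complete, $c'k$-bicomplete, or a $c'k$-necklace.
\end{conjecture}

\end{document}
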